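# Ext in Serre quotients: an unconditional limit formula, and when the limit is attained

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barakat and Lange-Hegermann expressed Ext in a Serre quotient $\mathcal A/\mathcal C$ as a direct limit of Ext groups in $\mathcal A$. They assumed that $\mathcal C$ is almost split and localizing, that the first argument is torsion-free, and that the second is saturated. We prove a limit formula with none of these hypotheses and with an optimal range of degrees, and we determine exactly when their formula holds. For multigraded modules modulo torsion at a monomial ideal, we show that their limit is attained at a single submodule if and only if the quotient is Ext-finite. This settles the finiteness problem they left open for smooth projective toric varieties, and it does so for all smooth complete ones. We also give a finite formula for global Ext on every closed subscheme of a complete toric variety, singular or not.

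## 1. Introduction

Let $\mathcal A$ be an essentially small abelian category, $\mathcal C$ a Serre subcategory, and $Q:\mathcal A\to\mathcal A/\mathcal C$ the quotient functor. Call $M'\subseteq M$ *cofinite* if $M/M'\in\mathcal C$. An object $N$ is *torsion-free* if $\operatorname{Hom}(\mathcal C,N)=0$, and *saturated* if also $\operatorname{Ext}^1(\mathcal C,N)=0$. The subcategory $\mathcal C$ is *localizing* if $Q$ has a right adjoint, and *almost split* if every object has a torsion-free cofinite subobject. There is a natural map

$$\varinjlim_{M'\subseteq M\text{ cofinite}}\operatorname{Ext}^c_{\mathcal A}(M',N)\longrightarrow \operatorname{Ext}^c_{\mathcal A/\mathcal C}(M,N).\tag{1}$$

### 1.1 Previous results

Barakat and Lange-Hegermann [BL1, Thm. 1.1] proved that (1) is bijective if $\mathcal C$ is almost split and localizing, $M$ is torsion-free and $N$ is saturated. For $c=1$ they do not need "almost split" [BL1, Thm. 6.2]. They showed that (1) fails on singular toric varieties, and left open whether the limit is reached at some $M'$ on smooth projective toric varieties.

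Bodzenta and Bondal [BB, §3.4] also give a limit formula for $\operatorname{Ext}^1$ between saturated objects. Ebrahimi [Eb], extending Psaroudakis [Ps], treats the comparison without a limit. He proves that $\operatorname{Ext}^c_{\mathcal A}(-,N)\to\operatorname{Ext}^c_{\mathcal A/\mathcal C}(-,N)$ is invertible for all $c\le s$ exactly when $\operatorname{Ext}^{j}_{\mathcal A}(\mathcal C,N)=0$ for all $j\le s+1$.

The limit is known to be attained in the following cases:

- on projective schemes with a $\mathbb Z$-graded coordinate ring, by Smith [Sm], extended to complexes in [BDLS];
- for Hom over certain bigraded rings, by Yasuda [Ya];
- for sheaf cohomology, that is, for $M$ the Cox ring, on complete toric varieties, by Eisenbud, Mustață and Stillman [EMS] (see [GZ] for direct images of complexes).

Bies [Bi, App. B] gives sufficient conditions, in terms of free resolutions and vanishing sets, for Ext over the Cox ring to compute global Ext on a smooth complete toric variety. I know of no earlier proof that a suitable $M'$ exists on every such variety.

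### 1.2 New results

Let $D=D^b(\mathcal A)$, and let $D_{\mathcal C}$ consist of the complexes with cohomology in $\mathcal C$. A *$\mathcal C$-equivalence* is a morphism of $D$ with cone in $D_{\mathcal C}$. For $M\in\mathcal A$, let $\mathsf I_\infty(M)$ be the category of $\mathcal C$-equivalences $K\to M$ with $K\in D^{\le0}$; its morphisms are the morphisms over $M$. Define full subcategories as follows:

- $\mathsf I_0(M)$ consists of $\mathrm{id}_M$;
- $\mathsf I_1(M)$ consists of the cofinite subobjects;
- $\mathsf I_n(M)$, for $n\ge2$, consists of those $K\to M$ with $K\in D^{[2-n,0]}$.

Dually, define categories $\mathsf J_m(N)$ of $\mathcal C$-equivalences $N\to L$ with $L\in D^{\ge0}$. Thus $\mathsf J_1(N)$ consists of the quotients of $N$ by subobjects in $\mathcal C$, and $L\in D^{[0,m-2]}$ for $m\geq 2$. The functor $Q$ induces

$$q^c_{n,m}:\ E^c_{n,m}(M,N):=\varinjlim_{K\in \mathsf I_n(M),\ L\in \mathsf J_m(N)}\operatorname{Hom}_D(K,L[c])\longrightarrow\operatorname{Ext}^c_{\mathcal A/\mathcal C}(M,N).$$

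The map (1) is $q^c_{1,0}$.

**Theorem A.** *Let $\mathcal C$ be any Serre subcategory, $M,N$ any objects, and $n,m\ge0$.*

1. *The map $q^c_{n,m}$ is bijective for $c\le n+m-2$ and injective for $c=n+m-1$.*
2. *If $\operatorname{Ext}^j_{\mathcal A}(\mathcal C,N)=0$ for $j<m$, then $q^c_{n,0}$ is bijective and injective in the same ranges.*
3. *There is one example in which $q^{n+m-1}_{n,m}$ fails to be surjective for all $n,m\ge1$.*

Part 2 with $n=0$ is the sufficiency half of Ebrahimi's theorem. With $(n,m)=(1,2)$ it gives [BL1, Thm. 6.2] for every $\mathcal C$ and every $M$, and adds injectivity in degree 2. Part 1 with $n=m=2$ shows that $\operatorname{Ext}^2$ in any Serre quotient is a direct limit of $\operatorname{Ext}^2$ groups between objects of $\mathcal A$.

To describe when (1) itself is bijective, consider the Artin–Rees condition:

> **(AR)** For every $T\subseteq X$ with $T\in\mathcal C$, there is a cofinite $X'\subseteq X$ with $X'\cap T=0$.

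Almost split implies (AR). The two are equivalent if every object has a largest subobject in $\mathcal C$.

**Theorem B.**

1. *The map (1) is bijective for all $M,N,c$ if and only if (AR) holds.*
2. *Suppose $Q$ has a right adjoint $\mathscr S$. Call the objects $\operatorname{coker}\mathscr S(p)$, for $p$ an epimorphism of $\mathcal A/\mathcal C$, defects. For fixed $M$, the map (1) is bijective for all saturated $N$ and all $c$ if and only if $E^c_{1,0}(M,T)=0$ for all defects $T$ and all $c$.*

Condition (AR) appears in Keller's work [Ke]. Its sufficiency in part 1 is an abstract form of Deligne's formula [Ha, Appendix] and may be known to experts.

The main finiteness result concerns graded modules. Let $k$ be a field, and grade $S=k[x_1,\dots,x_r]$ by a finitely generated abelian group $G$, with each $x_i$ homogeneous. Let $B\ne0$ be a squarefree monomial ideal. For a graded quotient $R=S/I$, let $\operatorname{gr}R$ be the category of finitely generated graded modules. Let $\operatorname{qgr}R$ be its quotient by the $B$-torsion modules, that is, those killed by a power of $B$.

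**Theorem C.** *The following are equivalent.*

(a) *All Ext groups of $\operatorname{qgr}S$ are finitely generated $S_0$-modules.*

(b) *$H^j_B(S)_\delta$ is a finitely generated $S_0$-module for all $j$ and all $\delta\in G$.*

(c) *For all $R=S/I$, all $M,N\in\operatorname{gr}R$ and all $e\ge0$, there is a cofinite $M'\subseteq M$ such that*
$$\operatorname{Ext}^c_{\operatorname{gr}R}(M',N)\longrightarrow\operatorname{Ext}^c_{\operatorname{qgr}R}(M,N)$$
*is bijective for all $c<e$.*

*If these hold and $R=S$, a single $M'$ works for all $c$.*

Applying (c) to cofinite submodules of $M$ shows that such $M'$ are cofinal. The proof uses no ample class and no regularity.

**Corollary.** *Let $X$ be a smooth complete toric variety, not necessarily projective, with Cox ring $S$. For all $M,N\in\operatorname{gr}S$ there is a submodule $M'\subseteq M$ with $\widetilde{M'}=\widetilde M$ such that sheafification gives isomorphisms*
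$$\operatorname{Ext}^c_S(M',N)_0\cong\operatorname{Ext}^c_X(\widetilde M,\widetilde N)\quad\text{for all }c.$$
*Over a computable field, $M'$ can be computed.*

On singular toric varieties (1) fails, but the limit in Theorem A is attained.

**Theorem D.** *Let $X$ be any complete toric variety with Cox ring $S$, and let $Y\subseteq X$ be the closed subscheme defined by $R=S/I$. Given $M,N\in\operatorname{gr}R$ and $n\ge2$, Section 6 constructs a complex $K\to M$ of finitely generated graded free $R$-modules such that sheafification gives isomorphisms*
$$H^c\operatorname{Hom}_R(K,N)_0\cong\operatorname{Ext}^c_Y(\widetilde M,\widetilde N)\quad\text{for }c\le n-2 .$$
*Over a computable field, the left side can be computed.*

## 2. Proof of Theorem A

Yoneda Ext agrees with Hom in the bounded derived category. We use Miyachi's theorem [Mi, Thm. 3.2] that $Q$ induces an equivalence $D/D_{\mathcal C}\simeq D^b(\mathcal A/\mathcal C)$. By the calculus of fractions,

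$$\operatorname{Hom}(QX,QY)=\varinjlim_{K\to X}\operatorname{Hom}_D(K,Y)=\varinjlim_{Y\to L}\operatorname{Hom}_D(X,L),\tag{2}$$

where both limits are filtered and run over $\mathcal C$-equivalences. If $X=M\in\mathcal A$, then $\tau_{\le0}K\to K$ is a $\mathcal C$-equivalence. Hence $\mathsf I_\infty(M)$ is cofiltered and suffices to compute the first limit. The dual statement holds for $\mathsf J_\infty(N)$.

The inclusion $\mathsf I_n(M)\subseteq\mathsf I_\infty(M)$ has a left adjoint $\rho_n$:
$$\rho_0K=M,\qquad \rho_1K=\operatorname{im}(H^0K\to M),\qquad \rho_nK=\tau_{\ge2-n}K\quad(n\ge2).$$
Therefore $\mathsf I_n(M)$ is cofiltered, and $\varinjlim_{\mathsf I_n}F=\varinjlim_{\mathsf I_\infty}F\rho_n$ for every contravariant functor $F$. In each of the three cases, the long exact cohomology sequence shows that
$$\operatorname{cone}(K\to\rho_nK)\in D_{\mathcal C}^{\le-n}.$$
Dually, $\mathsf J_m(N)\subseteq\mathsf J_\infty(N)$ has a right adjoint $\lambda_m$, and the fibre of $\lambda_mL\to L$ lies in $D_{\mathcal C}^{\ge m}$. Here *fibre* means the cone shifted by $[-1]$.

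**Part 1.** Put $g^c(X)=\varinjlim_{L\in\mathsf J_m(N)}\operatorname{Hom}(X,L[c])$. This is a cohomological functor of $X$. We claim that

$$g^c(Z)=0\quad\text{for }Z\in D_{\mathcal C}^{\le-n}\text{ and }c<n+m.\tag{3}$$

Let $L\in\mathsf J_\infty(N)$, and let $W$ be the fibre of $\lambda_mL\to L$. Then $W[c]\in D^{>-n}$, so $\operatorname{Hom}(Z,W[c])=0$. Thus $\operatorname{Hom}(Z,\lambda_mL[c])\to\operatorname{Hom}(Z,L[c])$ is injective. Passing to the limit and using (2), we embed $g^c(Z)$ in $\operatorname{Hom}(QZ,QN[c])=0$. This proves (3).

For $K\in\mathsf I_\infty(M)$ and $Z=\operatorname{cone}(K\to\rho_nK)$, there is an exact sequence
$$g^c(Z)\to g^c(\rho_nK)\to g^c(K)\to g^{c+1}(Z).$$
By (3), the middle map is bijective for $c\le n+m-2$ and injective for $c=n+m-1$. It is natural in $K$, so we may pass to the limit. The source becomes $E^c_{n,m}(M,N)$. By (2), the target becomes $\varinjlim_L\operatorname{Hom}(QM,QL[c])=\operatorname{Ext}^c_{\mathcal A/\mathcal C}(M,N)$. The resulting map is $q^c_{n,m}$.

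**Part 2.** Take instead $g^c(X)=\operatorname{Hom}(X,N[c])$. Every $Z\in D^{\le-n}_{\mathcal C}$ is an iterated extension of objects $T[i]$ with $T\in\mathcal C$ and $i\ge n$. So (3) holds by hypothesis, and the same argument applies.

**Part 3.** Let $\mathcal A$ be the category of finite-dimensional representations of the quiver $a\rightleftarrows b$ in which the path $b\to a\to b$ is zero. Write $a,b$ also for the simple objects. Their projective covers $P_a,P_b$ are uniserial, with composition factors $a,b,a$ and $b,a$ from the top. The minimal resolutions are
$$0\to P_b\to P_a\to a\to0,\qquad 0\to P_b\to P_a\to P_b\to b\to0.$$
Hence
$$\operatorname{Ext}^{\ge1}(a,a)=\operatorname{Ext}^{\ge2}(a,b)=\operatorname{Ext}^{\ge2}(b,a)=\operatorname{Ext}^{\ge3}(b,b)=0.$$

Let $\mathcal C$ be generated by $b$, and let $M=N=a$. The quotient is the category of finite modules over $\operatorname{End}(P_a)=k[\varepsilon]/(\varepsilon^2)$. So $\operatorname{Ext}^c_{\mathcal A/\mathcal C}(a,a)=k$ for all $c\ge0$.

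Let $n,m\ge1$. Every $K\in\mathsf I_n(a)$ is an iterated extension of $a$ and objects $b[i]$ with $0\le i\le n-2$. Every $L\in\mathsf J_m(a)$ is an iterated extension of $a$ and objects $b[-j]$ with $0\le j\le m-2$. The four vanishing statements now give $\operatorname{Hom}(K,L[c])=0$ for $c\ge n+m-1$. Thus $E^c_{n,m}(a,a)=0$ in those degrees. ∎

## 3. Proof of Theorem B

For $X\in D$, put $h^c_M(X)=\varinjlim_{M'}\operatorname{Hom}(M',X[c])$, where $M'$ runs over the cofinite subobjects of $M$. The map (1) extends to a morphism of cohomological functors $h^c_M(X)\to\operatorname{Hom}(QM,QX[c])$.

**Part 1.** Assume (AR). We show by induction on $c$ that $h^c_M(T)=0$ for all $T\in\mathcal C$. For $c=0$, a map $M'\to T$ vanishes on its kernel, which is cofinite.

For $c\ge1$, Yoneda's description factors any $\xi\in\operatorname{Ext}^c(M',T)$ as $M'\to X[c-1]\to T[c]$, where the second map comes from an extension $0\to T\to E\to X\to0$. Choose a cofinite $E'\subseteq E$ with $E'\cap T=0$. This extension is then a pullback of
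$$0\to T\to E/E'\to T''\to0,\qquad T''\in\mathcal C.$$
So $\xi$ factors through $T''[c-1]$. By induction it vanishes on a cofinite subobject.

It follows that $h^*_M$ vanishes on $D_{\mathcal C}$ and inverts $\mathcal C$-equivalences. Interchanging limits and using (2),
$$h^c_M(N)=\varinjlim_{N\to L}h^c_M(L)=\varinjlim_{M'}\operatorname{Hom}(QM',QN[c])=\operatorname{Ext}^c_{\mathcal A/\mathcal C}(M,N).$$

Conversely, suppose only that (1) is always surjective for $c=0$. Let $T\subseteq X$ with $T\in\mathcal C$, and let $\pi:X\to X/T$ be the projection. The inverse of $Q\pi$ is represented by a map $g:M'\to X$, for a cofinite subobject $\iota:M'\hookrightarrow X/T$. The image of $\pi g-\iota$ lies in $\mathcal C$, so after shrinking $M'$ we have $\pi g=\iota$. Then $X'=g(M')$ meets $T$ trivially, and $X/X'$ is an extension of $(X/T)/M'$ by $T$. This proves (AR).

**Part 2.** Recall that $\mathscr S$ is left exact, that $Q\mathscr S\cong\mathrm{id}$, and that $N$ is saturated exactly when $N\to\mathscr SQN$ is invertible. In particular, a defect $T$ lies in $\mathcal C$ and fits in an exact sequence
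$$0\to N_2\to N_1\to N_0\to T\to0$$
with all $N_i$ saturated. If (1) is bijective for saturated objects in all degrees, the five lemma makes it bijective for $T$. So $h^*_M(T)=0$.

Conversely, suppose $h^*_M$ vanishes on defects, and let $N$ be saturated. Write $f^\flat$ for the adjoint of a chain map $f$. If $U$ is a bounded acyclic complex over $\mathcal A/\mathcal C$, left exactness shows that
$$H^i(\mathscr SU)=\operatorname{coker}\mathscr S(U^{i-1}\to Z^iU),$$
which is a defect. Let $u:QN\to V$ be a quasi-isomorphism of bounded complexes. Taking $U=\operatorname{cone}(u)$, we find that $u^\flat:N\to\mathscr SV$ induces an isomorphism on $h^*_M$.

Every element of $\operatorname{Ext}^c_{\mathcal A/\mathcal C}(M,N)$ equals $u[c]^{-1}f$ for such a $u$ and a chain map $f:QM\to V[c]$. It is the image of $f^\flat\in h^c_M(\mathscr SV)\cong h^c_M(N)$. This proves surjectivity.

For injectivity, write $\xi\in\operatorname{Ext}^c(M',N)$ as $v[c]^{-1}f$, with $v:N\to X$ a quasi-isomorphism and $f:M'\to X[c]$ a chain map. If $Q\xi=0$, there is a quasi-isomorphism $w:QX\to V$ such that $w[c]\circ Qf$ is null-homotopic. By adjunction, so is $w^\flat[c]\circ f$. With $u=w\circ Qv$ we have $u^\flat=w^\flat v$, and so $u^\flat[c]\circ\xi=0$. Hence $\xi$ vanishes in $h^c_M(N)$. ∎

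The criterion in part 2 is strictly weaker than (AR). For representations of the quiver $1\to2$, the subcategory generated by the simple projective violates (AR). But the quotient is semisimple, so all defects are zero.

## 4. Proof of Theorem C

Fix $R=S/I$. Write $[K,E]^j=\operatorname{Hom}(K,E[j])$ for degree-zero morphisms in the derived category of all graded $R$-modules. For $K,E\in\operatorname{gr}R$ this is $\operatorname{Ext}^j_{\operatorname{gr}R}(K,E)$, since both are computed by a free resolution of $K$. Tensor products are over $S$.

We use two standard facts. The ring $S_0$ is Noetherian, and each graded piece of a module in $\operatorname{gr}S$ is finitely generated over it. Every module in $\operatorname{gr}S$ has a finite graded free resolution of length at most $r$; for an arbitrary grading this follows from Schreyer's algorithm.

### 4.1 Čech complexes

Let $f_1,\dots,f_\mu$ be squarefree monomial generators of $B$. Put
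$$\Gamma=\bigotimes_{\nu=1}^{\mu}\bigl(S\to S[1/f_\nu]\bigr),\qquad \check C=\operatorname{cone}(\Gamma\to S).$$
Here $\Gamma$ lies in cohomological degrees $0,\dots,\mu$, and $H^j(\Gamma\otimes N)=H^j_B(N)$. The complex $\check C$ is homotopy equivalent to the usual Čech complex.

**Lemma 4.1.** *Let $M,N,T\in\operatorname{gr}R$, with $T$ a $B$-torsion module.*

1. *We have $[T,\check C\otimes N]^*=0$. Equivalently, $[T,\Gamma\otimes N]^*\to[T,N]^*$ is bijective.*
2. *The map $\operatorname{Ext}^c_{\operatorname{gr}R}(M,N)\to\operatorname{Ext}^c_{\operatorname{qgr}R}(M,N)$ is isomorphic to $[M,N]^c\to[M,\check C\otimes N]^c$.*

*Proof.* The complex $\check C\otimes N$ is a finite iterated extension of shifts of modules $N[1/f]$, with $f\in B$ a monomial. Such an $f$ acts both nilpotently and invertibly on $\bigoplus_\delta[T,N[1/f](\delta)]^j$. This proves part 1.

By the Artin–Rees lemma, (AR) holds with $X'=B^tX$ for $t\gg0$. By Theorem B, $h^*_M$ vanishes on finitely generated $B$-torsion modules. Ext out of a finitely generated module commutes with filtered unions. So $h^*_M$ vanishes on each $H^j_B(N)$, and therefore on $\Gamma\otimes N$. Hence
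$$\operatorname{Ext}^c_{\operatorname{qgr}R}(M,N)\cong h^c_M(N)\cong h^c_M(\check C\otimes N)\cong[M,\check C\otimes N]^c,$$
where the last step uses part 1. These isomorphisms commute with the maps from $[M,N]^c$. ∎

Taking $R=M=S$ and $N=S(\delta)$ gives $\operatorname{Ext}^c_{\operatorname{qgr}S}(S,S(\delta))=H^c(\check C)_\delta$, so (a) implies (b). Also (c) implies (a), since each $\operatorname{Ext}^c_S(M',N)_0$ is finitely generated over $S_0$. It remains to prove that (b) implies (c). **Assume (b).**

The complex $\Gamma$ is $\mathbb Z^r$-graded. For $p\in\mathbb Z^r$, let $\deg p\in G$ be the degree of $x^p$. For a monomial $f$, we have $x^p\in S[1/f]$ exactly when every $x_i$ with $p_i<0$ divides $f$. So, as observed in [EMS], the complex $\Gamma_p$ depends only on the set $\operatorname{neg}(p)=\{i:p_i<0\}$.

By (b), $H^*_B(S)_\delta$ has finitely many $\mathbb Z^r$-homogeneous generators over $S_0$. Multiplication by a monomial of $S_0$ does not lower any exponent. So there is a function $\ell:G\to\mathbb Z_{\ge1}$ such that

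$$\Gamma_p\text{ is acyclic whenever }p_i<-\ell(\deg p)\text{ for some }i.\tag{4}$$

### 4.2 Removing one variable from $B$

For $J\subseteq\{1,\dots,r\}$, let $f_{\nu,J}$ be obtained from $f_\nu$ by setting $x_i=1$ for all $i\in J$. Let $B(J)$ be the ideal generated by the $f_{\nu,J}$. Let $\Gamma(J)\subseteq\Gamma$ be the complex built from these $\mu$ generators in the same way as $\Gamma$. Then

$$\Gamma(J)_p=\begin{cases}\Gamma_p&\text{if }p_i\ge0\text{ for all }i\in J,\\0&\text{otherwise.}\end{cases}\tag{5}$$

Lemma 4.1 applies to $B(J)$ and $\Gamma(J)$ as well.

Fix $N\in\operatorname{gr}R$ and $e\ge0$. Let $\beta(N)\subset G$ be the set of degrees of all generators in a finite graded free resolution of $N$ over $S$. Call $K\in\operatorname{gr}R$ **$J$-good** if
$$[K,\Gamma(J)\otimes N]^j=0\quad\text{for all }j\le e.$$
An extension of $J$-good modules is $J$-good.

**Lemma 4.2.** *Let $i\notin J$ and $J'=J\cup\{i\}$. Let $L\in\operatorname{gr}R$ be a module on which $x_i$ acts injectively, and let $P_\bullet$ be a resolution of $L$ by finitely generated graded free $R$-modules. Let $t\geq1$ satisfy $t\ge\ell(a-b)$ for all generator degrees $a$ of $P_0,\dots,P_{e+1}$ and all $b\in\beta(N)$.*

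*If $K\subseteq x_i^tL$ is $J'$-good and $x_i^tL/K$ is $B(J')$-torsion, then $K$ is $J$-good.*

*Proof.* Let $Z=\operatorname{cone}(\Gamma(J')\to\Gamma(J))$. It is a bounded complex of flat $S$-modules in cohomological degrees $\ge-1$. Put $w=\deg x_i$.

We first claim that $Z_{\delta+tw}$ is acyclic whenever $t\ge\ell(\delta)$. Let $\deg p=\delta+tw$. If $p_i\ge0$, then $Z_p$ is the cone of an isomorphism, by (5). If $p_i<0$, then $Z_p$ is $0$ or $\Gamma_p$. In this case, let $p'$ be obtained from $p$ by subtracting $t$ from the $i$th coordinate. Then
$$\operatorname{neg}(p')=\operatorname{neg}(p),\qquad \deg p'=\delta,\qquad p'_i<-t\le-\ell(\delta).$$
So $\Gamma_p\cong\Gamma_{p'}$ is acyclic by (4). This proves the claim.

Resolving $N$ over $S$, we conclude that $(Z\otimes N)_{a+tw}$ is acyclic for every generator degree $a$ of $P_0,\dots,P_{e+1}$. The module $x_i^tL\cong L(-tw)$ is resolved by $P_\bullet(-tw)$. In the double complex $\operatorname{Hom}_R(P_\bullet(-tw),Z\otimes N)_0$, the columns $0,\dots,e+1$ are therefore acyclic. The other columns lie in total degrees $\ge e+1$. Thus
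$$[x_i^tL,Z\otimes N]^j=0\quad\text{for }j\le e.$$

The module $T=x_i^tL/K$ is torsion for both $B(J')$ and $B(J)$, since $B(J)\subseteq B(J')$. By Lemma 4.1(1), both $[T,\Gamma(J')\otimes N]^*$ and $[T,\Gamma(J)\otimes N]^*$ map bijectively to $[T,N]^*$. Hence $[T,Z\otimes N]^*=0$, and so $[K,Z\otimes N]^j=0$ for $j\le e$. The exact sequence
$$[K,\Gamma(J')\otimes N]^j\to[K,\Gamma(J)\otimes N]^j\to[K,Z\otimes N]^j$$
completes the proof. ∎

### 4.3 The induction

The ascending chain argument below is modelled on [BL1, Rem. 6.4].

**Proposition 4.3.** *For every $J$, every $M\in\operatorname{gr}R$ has a $J$-good submodule $M'$ such that $M/M'$ is $B(J)$-torsion.*

*Proof.* We use descending induction on $|J|$. If some $f_{\nu,J}$ equals $1$, then $\Gamma(J)$ is contractible and $M'=M$ works. This includes the case $J=\{1,\dots,r\}$.

Otherwise, start with the $J$-good submodule $M'=0$. We show that a $J$-good $M'$ can be strictly enlarged to a $J$-good submodule whenever $\overline M=M/M'$ is not $B(J)$-torsion. Since $M$ is Noetherian, this suffices.

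Choose $f=f_{\nu,J}$ with $\overline M[1/f]\ne0$, and a variable $x_i$ dividing $f$. Then $i\notin J$; put $J'=J\cup\{i\}$. Choose $s$ such that $x_i$ acts injectively on $L=x_i^s\overline M$, and choose $t$ as in Lemma 4.2.

By induction, $x_i^tL$ has a $J'$-good submodule $K$ with $B(J')$-torsion quotient. By Lemma 4.2, $K$ is $J$-good. Since $f\in B(J')$ and $x_i$ divides $f$,
$$K[1/f]=(x_i^{s+t}\overline M)[1/f]=\overline M[1/f]\ne0.$$
The preimage of $K$ in $M$ is an extension of $K$ by $M'$. It is therefore $J$-good and strictly larger than $M'$. ∎

Take $J=\varnothing$. We obtain a cofinite $M'\subseteq M$ with $[M',\Gamma\otimes N]^j=0$ for $j\le e$. Then $[M',N]^c\to[M',\check C\otimes N]^c$ is bijective for $c<e$, and Lemma 4.1(2) gives (c).

If $R=S$, the groups $[M',\Gamma\otimes N]^j$ vanish automatically for $j>r+\mu$. So the choice $e=r+\mu$ works for all $c$. This proves Theorem C. ∎

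## 5. Toric varieties

Let $X$ be a complete toric variety of dimension $d\ge1$, with primitive ray generators $u_1,\dots,u_r\in\mathbb Z^d$. Its Cox ring $S$ is graded by $G=\operatorname{Cl}(X)$, the cokernel of $\mathbb Z^d\to\mathbb Z^r$, $v\mapsto(\langle v,u_i\rangle)_i$.

For a cone $\sigma$, put $x^{\hat\sigma}=\prod_{u_i\notin\sigma}x_i$ and $M_\sigma=M[1/x^{\hat\sigma}]$. The irrelevant ideal $B$ is generated by the $x^{\hat\sigma}$ with $\sigma$ maximal. The sheaf $\widetilde M$ has sections $(M_\sigma)_0$ on the chart of $\sigma$. We use the following standard facts.

- Sheafification identifies $\operatorname{coh}X$ with the quotient of $\operatorname{gr}S$ by the modules with $\widetilde M=0$ [BL2, §4].
- If $X$ is smooth, these are exactly the $B$-torsion modules [CLS, §5.3].
- We have $H^0_B(S)=H^1_B(S)=0$, and $H^{j+1}_B(S)_\delta=H^j(X,\mathcal O(\delta))$ for $j\ge1$ [CLS, §9.5].
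- On a Noetherian scheme, Yoneda Ext of coherent sheaves agrees with Ext of $\mathcal O$-modules.

Since $X$ is complete, each $H^j_B(S)_\delta$ is finite-dimensional, so (b) holds. We need an explicit function $\ell$; similar bounds appear in [EMS] and [CLS, §9.5]. Let $\Delta$ be the largest absolute value of a determinant of $d$ of the $u_i$, and put $\|\delta\|=\min\{\|a\|_\infty:a\in\mathbb Z^r,\ \deg a=\delta\}$.

**Lemma 5.1.** *Statement (4) holds with $\ell(\delta)=(d\Delta+1)(\|\delta\|+1)$.*

*Proof.* Suppose $\Gamma_p$ is not acyclic, and put $\delta=\deg p$. Choose $a$ of degree $\delta$ with $\|a\|_\infty=\|\delta\|$. Let $\Pi\subset\mathbb R^d$ be the rational polyhedron defined by
$$a_i+\langle v,u_i\rangle\le-1\quad(i\in\operatorname{neg}p),\qquad a_i+\langle v,u_i\rangle\ge0\quad(i\notin\operatorname{neg}p).$$
Its lattice points correspond to the vectors of degree $\delta$ with the same negative set as $p$. Each of them contributes to the finite-dimensional space $H^*_B(S)_\delta$. So $\Pi$ has a finite, nonzero number of lattice points, and is therefore bounded.

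At a vertex $v$ of $\Pi$, we have $|\langle v,u_j\rangle|\le\|\delta\|+1$ for $d$ linearly independent $u_j$. By Cramer's rule, each $u_i$ is a combination of these with coefficients of absolute value at most $\Delta$. Hence $|a_i+\langle v,u_i\rangle|\le\ell(\delta)$ at each vertex, and so on all of $\Pi$. In particular $|p_i|\le\ell(\delta)$. ∎

**Proof of the Corollary.** Existence follows from Theorem C and the facts above. With Lemma 5.1, the proof of Proposition 4.3 is a terminating recursive algorithm. It needs only saturations, free resolutions and preimages of submodules, all of which are Gröbner basis computations. ∎

In the projective case raised in [BL1], one can also use a fixed chain of submodules.

**Proposition 5.2.** *Let $X$ be smooth and projective, $H$ an ample class, and $\mathfrak a$ the ideal generated by $S_H$. Then $M'=\mathfrak a^tM$ satisfies the Corollary for all $t\gg0$.*

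*Proof.* We have $\sqrt{\mathfrak a}=B$, so $\mathfrak a^tM$ is cofinite. We use the Rees module, as in [BCH]. The module $\bigoplus_t\mathfrak a^tM$ is finitely generated over a polynomial ring $S[y_1,\dots,y_s]$, graded by $G\times\mathbb Z$ with $\deg y_j=(H,1)$. Take a finite free resolution, with generator degrees $(a_\nu,e_\nu)$. Its strand in $\mathbb Z$-degree $t$ is an $S$-free resolution of $\mathfrak a^tM$ whose generator degrees are among the $a_\nu+(t-e_\nu)H$.

For $t\gg0$, all classes $a_\nu+(t-e_\nu)H-b$ with $b\in\beta(N)$ are nef. Nef line bundles on $X$ have no higher cohomology (Demazure vanishing, [CLS, §9.2]), so $\Gamma_\delta$ is acyclic for nef $\delta$. Hence $[\mathfrak a^tM,\Gamma\otimes N]^*=0$, and Lemma 4.1(2) applies. ∎

## 6. Proof of Theorem D

Now let $X$ be any complete toric variety, and let $Y$ be defined by $R=S/I$. The charts of $Y$ are $Y_\sigma=\operatorname{Spec}(R_\sigma)_0$.

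### 6.1 The construction

For a graded $R_\sigma$-module $E$, let $E^\circ=R_\sigma E_0$ be the submodule generated in degree zero. For $M\in\operatorname{gr}R$, put
$$M^\circ=\bigcap_\sigma\ker\bigl(M\to M_\sigma/(M_\sigma)^\circ\bigr).$$
This defines an additive subfunctor of the identity, and

$$(M^\circ)_\sigma=(M_\sigma)^\circ.\tag{6}$$

To see this, note that $R_{\sigma\cap\sigma'}$ is the localization of $R_{\sigma'}$ at an element of degree zero, namely a character cutting out the face $\sigma\cap\sigma'$. The same is true with $R_\sigma$ in place of $R_{\sigma'}$. So $(M_\sigma)^\circ$ and $(M_{\sigma'})^\circ$ both localize to $(M_{\sigma\cap\sigma'})^\circ$. Now localize the finite intersection at $x^{\hat\sigma}$. The term for $\sigma$ becomes $(M_\sigma)^\circ$, and every other term contains it. This proves (6). In particular $\widetilde{M^\circ}=\widetilde M$.

Given $M$, $N$ and $n\geq2$, proceed as follows. All free resolutions have finitely generated terms $F_0,F_1,\dots$, placed in cohomological degrees $0,-1,\dots$.

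1. Let $F^{(0)}\to M$ be a graded free resolution over $R$.
2. For $0\le j<n$, apply $(-)^\circ$ to each term of $F^{(j)}$, and let $F^{(j+1)}\to(F^{(j)})^\circ$ be a free resolution of the resulting complex. Put $F=F^{(n)}$.
3. With $\ell$ as in Lemma 5.1, choose $t\ge1$ such that $t\ge\ell(a-b)$ for all generator degrees $a$ of $F_0,\dots,F_{n-1}$ and all $b\in\beta(N)$.
4. Let $V$ be a finite graded $S$-free resolution of $B^{[t]}=(f_1^t,\dots,f_\mu^t)$, for example the Taylor resolution. Put $K=F\otimes_SV$.

Since $V_\sigma\to S_\sigma$ is a homotopy equivalence, so is $K_\sigma\to F_\sigma$. Together with (6), this shows that $\widetilde K\to\widetilde M$ is a quasi-isomorphism.

The construction is effective. Only the terms with index at most $n-1$ are needed at each stage. Moreover
$$R(-a)^\circ=\Bigl(\bigcap_\sigma \bigl(\mathfrak a_\sigma R:(x^{\hat\sigma})^\infty\bigr)\Bigr)(-a),$$
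where $\mathfrak a_\sigma$ is generated by the monomials whose degree is congruent to $-a$ modulo the subgroup $\langle\deg x_i:u_i\notin\sigma\rangle$. Its generators are the minimal nonnegative solutions of a system of linear equations and congruences, and these are computable.

### 6.2 The local comparison

Fix $\sigma$ and put $\Lambda=R_\sigma$. In this subsection, Hom and $[-,-]^j$ refer to degree-zero morphisms of graded $\Lambda$-modules unless marked otherwise. Let $\mathcal T$ be the class of graded $\Lambda$-modules $T$ with $T_0=0$.

Call a complex $P$ in cohomological degrees $\le0$ *$n$-orthogonal* if $[P,T]^j=0$ for all $T\in\mathcal T$ and $j<n$. Every such complex is $0$-orthogonal. Suppose $P$ is $n$-orthogonal and $W$ is a complex whose cohomology lies in $\mathcal T$ and in degrees $\ge s$. Truncating $W$ shows that

$$[P,W]^j=0\quad\text{for }j<n+s.\tag{7}$$

The first part of the next lemma is a form of the connectivity of derived tensor powers of an idempotent ideal; compare [HS].

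**Lemma 6.1.** *Let $P$ be an $n$-orthogonal complex of finitely generated graded free $\Lambda$-modules. Write $(P)_0$ for its part of internal degree zero.*

1. *The complex $P^\circ$ is $(n+1)$-orthogonal.*
2. *Let $E$ be a graded $\Lambda$-module and $E_0\to I^\bullet$ an injective resolution over $\Lambda_0$. The fibre of $\operatorname{Hom}^\bullet(P,E)\to\operatorname{Hom}^\bullet_{\Lambda_0}((P)_0,I^\bullet)$ has cohomology only in degrees $\ge n$.*

*Proof.* For part 1, define a graded $\Lambda$-module $\Phi E$, for each graded module $E$, by
$$(\Phi E)_\delta=\operatorname{Hom}(\Lambda(-\delta)^\circ,E).$$
An element of $\Lambda_\epsilon$ acts by precomposition with the induced map $\Lambda(-\delta-\epsilon)^\circ\to\Lambda(-\delta)^\circ$. Then $\operatorname{Hom}(U^\circ,E)=\operatorname{Hom}(U,\Phi E)$, naturally in finitely generated free modules $U$. The functor $\Phi$ is left exact, and $(\Phi E)_0=E_0$. Also $\Phi T=0$ for $T\in\mathcal T$, because $\Lambda(-\delta)^\circ$ is generated in degree zero.

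Let $T\in\mathcal T$, with a graded injective resolution $E^\bullet$. Then
$$[P^\circ,T]^j=H^j\operatorname{Hom}^\bullet(P^\circ,E^\bullet)=[P,\Phi E^\bullet]^j.$$
The degree-zero part of $\Phi E^\bullet$ is that of $E^\bullet$, which is acyclic. Also $H^0(\Phi E^\bullet)=\Phi T=0$. So (7) applies with $s=1$.

For part 2, the functor $E\mapsto E_0$ has the right adjoint $\Psi$ given by $(\Psi I)_\delta=\operatorname{Hom}_{\Lambda_0}(\Lambda_{-\delta},I)$, and $(\Psi I)_0=I$. The map in question is obtained by applying $\operatorname{Hom}^\bullet(P,-)$ to $E\to\Psi I^\bullet$. The fibre of $E\to\Psi I^\bullet$ lies in cohomological degrees $\ge0$ and is acyclic in internal degree zero. So (7) applies with $s=0$. ∎

By (6), Lemma 6.1(1) and induction, $F^{(j)}_\sigma$ is $j$-orthogonal. Hence $K_\sigma$ is $n$-orthogonal for every $\sigma$.

### 6.3 The global comparison

Let $E=\operatorname{Hom}_R(K,N)$, now with all internal degrees. It is a complex of graded modules in cohomological degrees $\ge0$. The map induced by sheafification factors as
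$$H^c(E)_0\xrightarrow{\ \alpha\ }\mathbb H^c(Y,\widetilde E)\xrightarrow{\ \gamma\ }\operatorname{Ext}^c_Y(\widetilde M,\widetilde N).$$
We show that both maps are bijective for $c\le n-2$.

**The map $\gamma$.** Since $Y$ is Noetherian, $\widetilde N$ has a resolution $\mathcal I^\bullet$ by quasi-coherent injective $\mathcal O_Y$-modules [Ha, II.7.18]. Its sections on $Y_\sigma$ form an injective resolution of $(N_\sigma)_0$. The complex $\mathcal H=\mathcal Hom^\bullet(\widetilde K,\mathcal I^\bullet)$ is bounded below and has flasque quasi-coherent terms. So its hypercohomology is $\operatorname{Ext}^*_Y(\widetilde M,\widetilde N)$.

The map $\gamma$ is induced by the natural map $\widetilde E\to\mathcal H$. On $Y_\sigma$, this is the map of Lemma 6.1(2) for $K_\sigma$ and $N_\sigma$. Its fibre therefore has cohomology sheaves, and hence hypercohomology, only in degrees $\ge n$. So $\gamma$ is bijective for $c\le n-2$.

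**The map $\alpha$.** The Čech complex $(\check C\otimes E)_0$ computes $\mathbb H^*(Y,\widetilde E)$. It thus suffices to show that $(\Gamma\otimes E)_0$ has cohomology only in degrees $\ge n$.

We use Mustață's theorem [Mu], also stated in the introduction of [EMS]: *the map $\operatorname{Ext}^j_S(S/B^{[t]},S)\to H^j_B(S)$ is injective, and its image is the sum of the components of multidegree $p\ge(-t,\dots,-t)$.* By (4), this map is bijective in $G$-degree $\delta$ whenever $t\ge\ell(\delta)$.

Put $\Theta=\operatorname{Hom}_S(V,\Gamma)$, a bounded complex of flat modules in cohomological degrees $\ge0$. Apply $\mathbf R\operatorname{Hom}_S(-,\Gamma)$ to $B^{[t]}\to S\to S/B^{[t]}$, and use Lemma 4.1(1). This gives a triangle
$$\mathbf R\operatorname{Hom}_S(S/B^{[t]},S)\to\Gamma\to\Theta.$$
So $\Theta_\delta$ is acyclic for $t\ge\ell(\delta)$. By the choice of $t$, the complex $(\Theta\otimes N)_a$ is acyclic for every generator degree $a$ of $F_0,\dots,F_{n-1}$.

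Finally,
$$(\Gamma\otimes E)_0=\bigl(\Theta\otimes\operatorname{Hom}_R(F,N)\bigr)_0 .$$
The columns coming from $F_0,\dots,F_{n-1}$ are acyclic, and the others lie in total degrees $\ge n$. So $\alpha$ is bijective for $c\le n-2$. This proves Theorem D. ∎

**Relation to Theorem A.** Let $\mathcal C\subseteq\operatorname{gr}R$ consist of the modules with zero sheaf. Then $\operatorname{gr}R/\mathcal C\simeq\operatorname{coh}Y$. Full faithfulness follows from the case $R=S$, because Hom in a Serre quotient involves only subquotients of its arguments. For essential surjectivity, suppose $M\in\operatorname{gr}S$ and $\widetilde M$ is an $\mathcal O_Y$-module. By (6), $M^\circ/IM^\circ$ has the same sheaf.

The truncation $\tau_{\ge2-n}K$ lies in $\mathsf I_n(M)$ and has the same morphisms to $N[c]$ as $K$ for $c\le n-2$. So in these degrees the limit $E^c_{n,0}(M,N)$ is attained at $\tau_{\ge2-n}K$.

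**Limitations.** The proof of Theorem C uses that $B$ is monomial, and I do not know whether the theorem holds for all homogeneous ideals $B$. I give no complexity bound for the algorithms.
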